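\documentclass[leqno]{report}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[chapter]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\BS}{{}^\N\N}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\conc}{{}^\frown}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\pr}{pr}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Maximal Subgroups of the Symmetric Group\\ in the Miller Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter{Introduction}

Many kinds of maximal subgroups of infinite symmetric groups are known. A more basic matter is whether there are enough of them for every proper subgroup to lie in one.

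A subgroup of a group $K$ is \emph{maximal} if it is proper and is contained in no other proper subgroup. If $K$ is finitely generated, Zorn's lemma extends any proper subgroup to a maximal one. For the group $\Sym(\N)$ of all permutations of the natural numbers this argument is not available, because the union of a chain of proper subgroups can be the whole group.

We show that $\ZFC$ does not decide whether every proper subgroup of $\Sym(\N)$ is contained in a maximal subgroup.

\section{Subgroups of $\Sym(\N)$}

\begin{definition}
Let $G \leq \Sym(\N)$.
\begin{enumerate}
\item $\Sym(\N)$ is \emph{finitely generated over} $G$ if it is generated by $G$ and finitely many other permutations.
\item An ideal $\mathcal{I}$ on $\N$ is \emph{nontrivial} if it contains all finite sets and some infinite set, but not $\N$.
\item $G$ \emph{stabilizes} $\mathcal{I}$ if $g[X] \in \mathcal{I}$ for all $g \in G$ and $X \in \mathcal{I}$.
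\end{enumerate}
\end{definition}

It follows from the work of Macpherson and Neumann \cite{MN} that a subgroup stabilizing a nontrivial ideal lies in a maximal subgroup (see Lemma \ref{lem:ideal}). Macpherson and Praeger obtained the same conclusion for another large class.

\begin{theorem}[\cite{MP}]
A subgroup of $\Sym(\N)$ that is not highly transitive is contained in a maximal subgroup.
\end{theorem}

Baumgartner, Shelah, and Thomas then showed that there can be exceptions.

\begin{theorem}[\cite{BST}]\label{thm:BST}
The continuum hypothesis ($\CH$) implies that some proper subgroup of $\Sym(\N)$ is contained in no maximal subgroup.
\end{theorem}

What they use is a consequence of $\CH$: over any subgroup of size less than the continuum one can find a new permutation that is free, modulo finitely supported permutations. They showed that this hypothesis is independent of $\ZFC$, and left open whether the conclusion needs it.

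\begin{question}[\cite{BST}]\label{q:BST}
Does $\ZFC$ prove that some proper subgroup of $\Sym(\N)$ is contained in no maximal subgroup?
\end{question}

As far as we know, this question has remained open since.

\section{The Miller Model}

The \emph{Miller model} is obtained from a model of $\CH$ by a countable support iteration of Miller's rational perfect set forcing \cite{Mi} of length $\omega_2$.

\begin{definition}
The \emph{cofinality} $c(\Sym(\N))$ is the least length of a chain of proper subgroups with union $\Sym(\N)$.
\end{definition}

This cardinal was studied by Macpherson and Neumann \cite{MN} and by Sharp and Thomas \cite{ST}. Brendle and Losada compared it with the groupwise density number $\mathfrak{g}$, which is $\aleph_2$ in the Miller model.

\begin{theorem}[\cite{BL}]\label{thm:BL}
$\mathfrak{g} \leq c(\Sym(\N))$.
\end{theorem}

We also recall the following result of Kastermans and Zhang. Here $\mathfrak{a}_g$ is the least size of a maximal cofinitary group.

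\begin{theorem}[\cite{KZ}, {\cite[Chapter 3]{Ka}}]
In the Miller model $\mathfrak{a}_g = \aleph_1 < \aleph_2 = c(\Sym(\N))$.
\end{theorem}

The idea behind it is that in this model $\aleph_1$ many permutations can guess finite pieces of every permutation, with enough room to avoid a bounded number of obstacles, while $\aleph_1$ many steps do not exhaust $\Sym(\N)$. We use a similar contrast, with a different kind of guessing, and combine it with a device resembling one used in \cite{Ka}, that of reading a real off the values of a permutation. This gives the following dichotomy.

\begin{theorem}\label{thm:dichotomy}
In the Miller model, if $G \leq \Sym(\N)$ stabilizes no nontrivial ideal, then $\Sym(\N)$ is finitely generated over $G$.
\end{theorem}

From it we get a negative answer to Question \ref{q:BST}.

\begin{theorem}\label{thm:main}
In the Miller model every proper subgroup of $\Sym(\N)$ is contained in a maximal subgroup.
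\end{theorem}

\begin{corollary}\label{cor:main}
If $\ZFC$ is consistent, then the statement that every proper subgroup of $\Sym(\N)$ is contained in a maximal subgroup is independent of $\ZFC$.
\end{corollary}

The proof runs as follows. A group that stabilizes no nontrivial ideal contains, for any infinite set $X$, a permutation $\pi$ that maps some infinite ground model set into $X$. We take for $X$ a set of codes for reals. We have no control over $\pi$, and under $\CH$ it could be completely generic. In the Miller model, however, its values on very long intervals come in tuples from a family that lies in an intermediate model (Theorem \ref{thm:guess}). A permutation $E$ from that model can then read a code and move within the tuple accordingly. So $\pi^{-1}E\pi$ carries out whatever instruction was coded.

Thinning the successors of a splitting node is Miller's technique \cite{Mi}. We handle the iteration with a preservation theorem of Shelah in Goldstern's formulation \cite{Go}, and the diagonal argument in Lemma \ref{lem:preserve} is modelled on the usual treatment of the Laver property. The passage from a full moiety to the whole group in Lemma \ref{lem:realize} is as in \cite{MN}.

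We do not know the answer to the following.

\begin{question}
Does $\mathfrak{u} < \mathfrak{g}$ imply the conclusion of Theorem \ref{thm:main}?
\end{question}

\chapter{Guessing Injections}

This chapter contains the forcing arguments. We first fix notation and collect the known facts that we need.

A \emph{Miller tree} is a nonempty tree of strictly increasing finite sequences from $\N$ in which every node has either one or infinitely many immediate successors, and every node extends to one of the latter kind, a \emph{splitting node}. The \emph{stem} is the shortest splitting node. We call $c$ a \emph{successor} of $t$ in $T$ if $t \conc c \in T$, and $T[t]$ is the tree of nodes of $T$ comparable with $t$. Miller forcing is the set of Miller trees, with $T' \leq T$ if $T' \subseteq T$.

$M_0$ is a model of $\ZFC + \CH$, and $M_\beta$ ($\beta \leq \omega_2$) is the model reached after $\beta$ steps of the iteration. So $M_{\omega_2}$ is the Miller model. All intervals are intervals of natural numbers.

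\section{Basics}

A family of infinite subsets of $\N$ is \emph{groupwise dense} if it is closed under infinite almost subsets and, for every partition of $\N$ into finite intervals, contains the union of infinitely many of the intervals. The cardinal $\mathfrak{g}$ is the least number of such families with empty intersection.

The following facts are standard; see \cite[Sections 6.3 and 7.3.E]{BJ}, \cite[Section 11.9]{Bl}, \cite{BS}, and \cite{Go}.

\begin{itemize}
\item[(F1)] Cardinals and the cofinality $\omega_1$ are preserved. For $\beta < \omega_2$ the model $M_\beta$ satisfies $\CH$, and $M_{\omega_2}$ is a Miller model over $M_\beta$. If $\lambda \leq \omega_2$ has uncountable cofinality, every real of $M_\lambda$ lies in $M_\beta$ for some $\beta < \lambda$.
\item[(F2)] (Laver property.) If $\langle Y_k : k \in \N \rangle \in M_0$ is a sequence of finite sets and $f \in \prod_k Y_k$ is in $M_{\omega_2}$, then there is $\varphi \in M_0$ with $f(k) \in \varphi(k) \subseteq Y_k$ and $|\varphi(k)| \leq k+1$ for all $k$.
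\item[(F3)] $\BS \cap M_0$ is not meager in $M_{\omega_2}$.
\item[(F4)] Every P-point of $M_0$ generates an ultrafilter in $M_{\omega_2}$. So if finitely many sets in $M_{\omega_2}$ cover a cofinite subset of $\N$, one of them has an infinite subset in $M_0$.
\item[(F5)] $\mathfrak{g} = \aleph_2$ in $M_{\omega_2}$.
\end{itemize}

By (F1), whatever we prove about $M_{\omega_2}$ over $M_0$ also holds over each $M_\beta$, $\beta < \omega_2$.

Next we state the preservation theorem. Let $C \subseteq \BS$ be closed. Let $\sqsubseteq_k$ ($k \in \N$) be an increasing sequence of arithmetical relations between $C$ and $\BS$, with union $\sqsubseteq$. Assume that each set $\{f \in C : f \sqsubseteq_k g\}$ is closed, and that for every countable subset of $C$ there is a $g$ with $f \sqsubseteq g$ for all its members $f$.

We say $g$ \emph{covers} a model $N$ if $f \sqsubseteq g$ for all $f \in C \cap N$. A decreasing sequence of conditions $\langle p_n : n \in \N \rangle$ \emph{interprets} a name $\dot f$ for a member of $C$ as $f^*$ if $p_n \Vdash \dot f \restrict n = f^* \restrict n$ for all $n$.

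\begin{definition}\label{def:preserve}
A forcing $\mathbb{P}$ \emph{preserves} $\sqsubseteq$ if the following holds. Let $N \prec H(\chi)$ be countable, with $\chi$ large and $\mathbb{P}, {\sqsubseteq} \in N$, and let $g$ cover $N$. Let $\langle p_n : n \in \N \rangle \in N$ interpret finitely many names $\dot f_a \in N$ as $f_a^*$, where $f_a^* \sqsubseteq_{k_a} g$. Then some $(N,\mathbb{P})$-generic $q \leq p_0$ forces that $g$ covers $N[\dot{\mathcal{G}}]$ and that $\dot f_a \sqsubseteq_{k_a} g$ for all $a$. Here $\dot{\mathcal{G}}$ names the generic filter.
\end{definition}

\begin{theorem}[{\cite[Section 5]{Go}, \cite[Theorem 6.1.13]{BJ}}]\label{thm:iteration}
A countable support iteration of proper forcings, each of which is forced to preserve $\sqsubseteq$, preserves $\sqsubseteq$.
\end{theorem}

\section{A Preservation Result}

Our aim here is to show that a sequence of finite functions in the Miller model can be cut into few pieces, each of which can be looked up in the ground model from any one of its values.

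\begin{definition}
\begin{enumerate}
\item A \emph{patch} is a finite partial function $y$ from $\N$ to $\N$ such that every value of $y$ is larger than every member of $\dom(y)$. Subsets of patches are patches.
\item A \emph{table} is a sequence $\delta = \langle \delta(i) : i \in \N \rangle$ of sets of patches, all but finitely many empty, with $|\delta(i)| \leq 2^i$. There are countably many tables.
\item A \emph{guess} is a pair $g = (\Gamma, S)$, where $\Gamma$ maps $\N$ to the set of tables and $S \in \BS$.
\item The guess $g$ \emph{$(i,k)$-covers} a patch $y$ if $y$ is a disjoint union $y^0 \cup y^1 \cup \dots \cup y^l$, with $0 \leq l \leq k$, such that:
\begin{itemize}
\item all values of $y^0$ are at most $S(i)+i$;
\item for $1 \leq e \leq l$, the function $\Gamma$ is constant on the range of $y^e$, with a value $\delta$ such that $y^e \in \delta(i)$.
\end{itemize}
\end{enumerate}
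\end{definition}

\begin{theorem}\label{thm:cover}
For every sequence $\langle y_i : i \in \N \rangle \in M_{\omega_2}$ of patches there is a guess in $M_0$ that $(i,i)$-covers $y_i$ for all but finitely many $i$.
\end{theorem}

To get a statement that can be iterated we use two kinds of objects.

\begin{definition}
Let $g = (\Gamma,S)$ be a guess.
\begin{enumerate}
\item A \emph{test} is a sequence $h = \langle h(n) : n \in \N \rangle$ of finite partial functions from $\N$ to the set of tables, with $\dom(h(n)) \subseteq [n,\infty)$. We put $h \sqsubseteq_k g$ if $h(n) \subseteq \Gamma$ for some $n \leq k$.
\item For $r \in \N$, an \emph{$r$-list} is a sequence $L = \langle L_i : i \in \N \rangle$ of sets of patches with $|L_i| \leq (i+2)^r$. The number $r$ is part of the data. We put $L \sqsubseteq_k g$ if, for all $i \geq k$, the guess $g$ $(i,i-r)$-covers every member of $L_i$.
\end{enumerate}
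\end{definition}

Code guesses by members of $\BS$. Code a test or a list by a function whose first value gives its kind (and $r$), and whose later values give its entries in order. These codes form a closed set $C$, and the relations $\sqsubseteq_k$ are increasing, arithmetical, and closed in the first argument. Given countably many tests and lists, we can build $\Gamma$ by finite extensions so that it includes an entry of each test. We can also choose $S$ so that, for each list $L$, all values of members of $L_i$ are at most $S(i)$ for large $i$. So Theorem \ref{thm:iteration} applies to $\sqsubseteq$.

\begin{definition}
Let $\dot L$ be a name for an $r$-list in Miller forcing, and $K$ an $r$-list. A Miller tree $T$ with stem $t$ is \emph{prepared} for $\dot L$, with \emph{kernel} $K$, if:
\begin{itemize}
\item[(P1)] for each successor $c$ of $t$ and each $i < c$, the tree $T[t \conc c]$ decides $\dot L_i$, say as $L_i^c$;
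\item[(P2)] for all $i$ and $b$, for all but finitely many successors $c$, every $y \in L_i^c$ is a disjoint union $y' \cup y''$ where $y' \in K_i$ and all values of $y''$ exceed $b$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:prepare}
Every Miller tree has an extension that is prepared for $\dot L$.
\end{lemma}

\begin{proof}
Any infinite sequence of patches has a subsequence of the form $y' \cup y''_n$, with $y'$ fixed and the values of $y''_n$ tending to infinity. If the least values are unbounded, take $y' = \emptyset$. If they are bounded, then by the definition of a patch so are the domains. We can then make the domain constant, and make the value at each point either constant or tending to infinity.

Shrink the tree above each successor of the stem to get (P1). For fixed $i$ we can thin the successors so that $|L_i^c|$ is constant, enumerate each $L_i^c$, and apply the first paragraph to each position in the enumeration. Let $K_i$ consist of the resulting patches $y'$. Do this for each $i$ in turn and keep a diagonal set of successors.
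\end{proof}

\begin{lemma}\label{lem:preserve}
Miller forcing preserves $\sqsubseteq$.
\end{lemma}

\begin{proof}
Let $N$, $g = (\Gamma,S)$, the conditions $\langle T_n : n \in \N \rangle$, and $\dot f_a$, $f_a^*$, $k_a$ be as in Definition \ref{def:preserve}. We work below $T_1$, so that the kind and parameter of each $\dot f_a$ are decided.

Enumerate the dense open sets in $N$ as $\langle D_s : s \in \N \rangle$ and the names in $N$ for tests as $\langle \dot h_s : s \in \N \rangle$. The entrywise union of two $r$-lists is an $(r+1)$-list. So we can choose $r_0 \leq r_1 \leq \cdots$ and names $\dot L^s \in N$ for $r_s$-lists, entrywise increasing with $s$, with the following property. Every name in $N$ for an $r$-list is forced to be entrywise contained in some $\dot L^s$ with $r_s \geq r$, and for those $\dot f_a$ that are lists we can take $s = 0$.

We will use the following observation twice.
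\begin{itemize}
\item[($*$)] Let $\langle K^c : c \in W \rangle \in N$, with $W \subseteq \N$, be a sequence of $r$-lists. Then for all large $c \in W$ and all $i \geq c$, the guess $g$ $(i,i-r-1)$-covers every member of $K_i^c$.
\end{itemize}
This holds because $\langle \bigcup_{c \in W,\, c \leq i} K_i^c : i \in \N \rangle$ is an $(r+1)$-list in $N$, and $g$ covers $N$.

Call $(T,K,\ell)$ an \emph{$s$-state} if $T,K \in N$, the tree $T$ is prepared for $\dot L^s$ with kernel $K$, and for all $i \geq \ell$:
\begin{itemize}
\item[(S1)] $i > r_s$ and $(i+2)^{r_s} \leq 2^i$;
\item[(S2)] $g$ $(i,i-r_s-1)$-covers every member of $K_i$.
\end{itemize}

\emph{The first state.} In $N$, choose for each $n$ a tree $T_n' \leq T_{n+1}$ prepared for $\dot L^0$ with kernel $K^n$. By ($*$), the triple $(T_n',K^n,n)$ is a $0$-state for all large $n$. Fix such an $n$ that exceeds every $k_a$. The tree $T_n'$ forces that $\dot f_a$ and $f_a^*$ have the same first $n$ entries.

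\emph{The step.} Let $(T,K,\ell)$ be an $s$-state and $t$ the stem of $T$. We claim that for infinitely many successors $c > \ell$ of $t$ there is an $(s+1)$-state $(T^c,K^c,c)$ such that:
\begin{itemize}
\item[(R1)] $T^c \leq T[t \conc c]$ and $T^c \in D_s$;
\item[(R2)] $T^c$ forces $\dot h_s \sqsubseteq g$;
\item[(R3)] $T^c$ forces that, for $\ell \leq i < c$, the guess $g$ $(i,i-r_s)$-covers every member of $\dot L_i^s$.
\end{itemize}

We make the following choices in $N$, for all large successors $c$ at once. Let $L_i^c$ be as in (P1) for $\dot L^s$. By (P2) there are numbers $n(c) < c$, tending to infinity, such that for $i \leq n(c)$ every $y \in L_i^c$ splits as $y' \cup y''$ with $y' \in K_i$ and all values of $y''$ above $n(c)$. For $n(c) < i < c$, split each $y \in L_i^c$ into the part $y'$ with values at most $i$ and the rest $y''$. In both cases the values of $y''$ exceed $n(c)$. Put
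\[
\delta_c(i) = \{ y'' : y \in L_i^c \} \quad \text{for } \ell \leq i < c,
\]
and $\delta_c(i) = \emptyset$ for other $i$. By (S1), $\delta_c$ is a table.

Let $\rho_c$ be the function with constant value $\delta_c$ on the union of the ranges of the patches in $\delta_c$. Take $n' \geq n(c)$ above the domain of $\rho_c$. Choose $T^c \leq T[t \conc c]$ in $D_s$ that decides $\dot h_s(n')$ and is prepared for $\dot L^{s+1}$, with kernel $K^c$. Let $\rho_c'$ be the union of $\rho_c$ and the decided value of $\dot h_s(n')$. It is a finite function with domain contained in $[n(c),\infty)$.

For each $b$, the sequence whose $n$th entry is $\rho_c'$, for the least $c \geq b$ with $n(c) \geq n$, is a test in $N$. As $g$ covers $N$, we get $\rho_c' \subseteq \Gamma$ for infinitely many $c$. By ($*$), for all but finitely many of these $(T^c,K^c,c)$ is an $(s+1)$-state. For such $c$, (R1) and (R2) are clear.

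For (R3), let $\ell \leq i < c$ and $y \in L_i^c$. The patch $y'$ is $(i,i-r_s-1)$-covered. This is (S2) if $i \leq n(c)$, and otherwise it holds because the values of $y'$ are at most $i$. On the range of $y''$ the function $\Gamma$ has the constant value $\delta_c$, and $y'' \in \delta_c(i)$. So $y''$ needs at most one more piece. This proves the claim.

\emph{The condition.} Starting with the first state, apply the claim recursively to every state that it produces. Let $T^*$ be the tree of all initial segments of stems of these states. It is a Miller tree below $T_n'$. If $t$ is the stem of the tree $T$ of one of the states, then $T^*[t] \leq T$.

A generic branch through $T^*$ therefore passes through a sequence of states, one $s$-state for each $s$, whose trees all belong to the generic filter. Let $n = \ell_0 < \ell_1 < \cdots$ be their third coordinates. By (R1), $T^*$ is $N$-generic. By (R2), $h \sqsubseteq g$ for every test $h$ in $N[\mathcal{G}]$. By (R3), for $\ell_s \leq i < \ell_{s+1}$ every member of $L_i^s$ is $(i,i-r_s)$-covered. The lists $L^s$ and the numbers $r_s$ increase with $s$, so $L^s \sqsubseteq_{\ell_s} g$ for all $s$. Hence $g$ covers $N[\mathcal{G}]$.

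It remains to check that $f_a \sqsubseteq_{k_a} g$. For a test this depends only on the first $n$ entries, which are those of $f_a^*$. For a list, the entries with $k_a \leq i < n$ are those of $f_a^*$, and the entries with $i \geq n$ are taken care of by $L^0 \sqsubseteq_n g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cover}]
Given a condition and a name for the sequence, take $N$ containing both and a guess $g \in M_0$ that covers $N$. By Lemma \ref{lem:preserve} and Theorem \ref{thm:iteration}, some stronger condition forces that $g$ covers $N[\dot{\mathcal{G}}]$. Apply this to the $0$-list $\langle \{y_i\} : i \in \N \rangle$.
\end{proof}

\section{Long Intervals}

In this section $m \in M_1$ is the first Miller real, and $J_i = [m(i),m(i+1))$. Note that $i \leq m(i)$. We prove the following theorem, which is what the next chapter needs.

\begin{theorem}\label{thm:guess}
Let $j : \N \to \N$ be an injection in $M_{\omega_2}$ such that, for every $i$, at most $i+1$ values of $j$ are below $m(i+1)$. Then $M_0$ contains an infinite set $A \subseteq \N$ and a family $\D$ of injective patches with pairwise disjoint ranges, with the following property. For every $F \in \BS \cap M_0$ there are $n \in \N$ and $d \in \D$ such that
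\[
j \restrict \bigl(A \cap [n,F(n)]\bigr) \subseteq d.
\]
\end{theorem}

We will cut $j \restrict J_i$ into few pieces using Theorem \ref{thm:cover}. The next lemma lets us stay within one piece for a long time.

\begin{lemma}\label{lem:stretch}
Let $b \in \BS$ and the infinite set $A_0 \subseteq \N$ be in $M_0$. Let $\kappa \in \BS \cap M_{\omega_2}$ satisfy $\kappa(p) < b(i)$ for all $i$ and $p \in J_i$. Then there is an infinite $A \subseteq A_0$ in $M_0$ with the following property. For every $F \in \BS \cap M_0$ there are infinitely many $n$ such that $[n,F(n)]$ lies in a single $J_i$ and $\kappa$ is constant on $A \cap [n,F(n)]$.
\end{lemma}

\begin{proof}
By (F2) over $M_1$, there is a sequence in $M_1$ whose $i$th term is a set of at most $i+1$ functions $J_i \to b(i)$, one of which is $\kappa \restrict J_i$. Colour each $p \in J_i$ by the tuple of values of these functions at $p$. This colouring refines $\kappa$ on $J_i$. So, after replacing $b(i)$ by $b(i)^{i+1}$, we may assume that $\kappa \in M_1$.

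Work in $M_0$, with a name $\dot\kappa$ and a Miller tree $T$ that has a nonempty stem and forces the bound on $\dot\kappa$. By recursion on the splitting nodes we find $T' \leq T$ such that, for each splitting node $t$ of $T'$, of length $i+1$ say:
\begin{itemize}
\item for each successor $c$ of $t$, the tree $T'[t \conc c]$ decides $\dot\kappa \restrict [t(i),c)$, as $\kappa_{t,c}$;
\item as $c \to \infty$, the functions $\kappa_{t,c}$ converge pointwise to some $\kappa_t : [t(i),\infty) \to b(i)$.
\end{itemize}
For the first item we shrink the tree above each successor. For the second we thin the successors, using compactness. There are countably many $\kappa_t$, each with finite range, so there is an infinite $A \subseteq A_0$ on which each of them is eventually constant.

Let $T'' \leq T'$ have stem $t$, of length $i+1$, and let $F \in \BS$. Take any $n \geq t(i)$ such that $\kappa_t$ is constant on $A \cap [n,\infty)$. Then take a successor $c > F(n)$ of $t$ in $T''$ such that $\kappa_{t,c}$ and $\kappa_t$ agree on $[n,F(n)]$. The tree $T''[t \conc c]$ forces that $n$ is as required. Since $n$ can be arbitrarily large, $T'$ forces that $A$ works.
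\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:guess}]
Let $y_i$ be the restriction of $j$ to $\{p \in J_i : j(p) \geq m(i+1)\}$. This is a patch. By Theorem \ref{thm:cover} there are a guess $(\Gamma,S) \in M_0$ and an $i_0$ such that $y_i$ is $(i,i)$-covered for all $i \geq i_0$. Fix partitions $y_i = y_i^0 \cup y_i^1 \cup \cdots$ that witness this.

Call $p \in J_i$ \emph{regular} if $i \geq i_0$ and $p \in \dom(y_i^e)$ for some $e \geq 1$. For $i \geq i_0$, at most $S(i)+2i+1$ points of $J_i$ are not regular. Indeed, at most $i+1$ points lie outside $\dom(y_i)$, and the points $p \in \dom(y_i^0)$ satisfy $p < j(p) \leq S(i)+i$.

\emph{Avoiding earlier points.} In $M_0$ choose blocks $B_k = [b_k,b_{k+1})$ with $b_0 = 1$ and $|B_k| > (k+1)2^{k+1}b_k^2$. If $B_k$ lies in a single $J_i$, let $Q_k$ be the set of regular $p \in B_k$ for which
\[
d(p') = j(p) \quad \text{for some } p' < b_k,\ i' \leq k, \text{ and } d \in \Gamma(j(p))(i').
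\]
Otherwise let $Q_k = \emptyset$.

For regular $p \in J_i$ there are at most $i \leq b_k$ possible tables $\Gamma(j(p))$. Each of them has fewer than $2^{k+1}$ patches in its entries with $i' \leq k$. Since $j$ is injective, $|Q_k| \leq 2^{k+1}b_k^2$. By (F2) there is a sequence in $M_0$ whose $k$th term consists of at most $k+1$ subsets of $B_k$ of at most this size, one of which is $Q_k$. These subsets do not cover $B_k$. So there is a sequence $\langle a_k : k \in \N \rangle \in M_0$ with $a_k \in B_k \setminus Q_k$. Let $A_0 = \{a_k : k \in \N\}$.

\emph{The set $A$.} Fix in $M_0$ an enumeration of all patches, and use it to order each set of patches. For regular $p \in J_i$ let $\kappa(p) = (e,i',v)$, where $p \in \dom(y_i^e)$ and $(i',v)$ is lexicographically least such that the $v$th member of $\Gamma(j(p))(i')$ maps $p$ to $j(p)$. Such a pair exists with $i' \leq i$, because $y_i^e \in \Gamma(j(p))(i)$. Give all other points one extra colour.

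The colours on $J_i$ come from a finite set that depends only on $i$. So Lemma \ref{lem:stretch} applies to $\kappa$ and $A_0$. Let $A \subseteq A_0$ be the set it gives.

\emph{The family $\D$.} This is defined in $M_0$. A \emph{candidate} for $x \in \N$ is a triple $(a_k,i',d)$ such that
\[
a_k \in A, \qquad i' \leq k, \qquad d \in \Gamma(x)(i'), \qquad d(a_k) = x.
\]
If $x$ has a candidate, let $(p,i',d)$ be the lexicographically least one and put $\Phi(x) = (p,d)$. For each patch $d$ let
\[
d^* = \{ (p,x) : \Phi(x) = (p,d) \} \subseteq d,
\]
and let $\D$ be the set of all $d^*$. Since $x$ determines $\Phi(x)$, the members of $\D$ are injective and have pairwise disjoint ranges.

\emph{Verification.} Let $F \in \BS \cap M_0$. Choose $F' \in M_0$ such that for every $n$:
\begin{itemize}
\item each block that meets $[b_n,F(b_n)]$ is contained in $[n,F'(n)]$;
\item $A \cap [n,F'(n)]$ has more than $S(i)+2i+1$ elements, for all $i \leq n$.
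\end{itemize}
Take $n \geq m(i_0)$ such that $[n,F'(n)]$ lies in a single $J_i$ and $\kappa$ is constant on $A \cap [n,F'(n)]$. Then $i_0 \leq i \leq n$. By the second item the constant is not the extra colour, so it is a triple $(e,i',v)$. All $p \in A \cap [n,F'(n)]$ belong to $\dom(y_i^e)$, so they give the same table $\delta = \Gamma(j(p))$. Let $d$ be the $v$th member of $\delta(i')$.

Let $p = a_k \in A \cap [b_n,F(b_n)]$. Then $i' \leq i \leq n \leq k$, so $(p,i',d)$ is a candidate for $j(p)$. By the definition of $\kappa$ it is the least candidate with first coordinate $p$. As $B_k \subseteq J_i$ and $p \notin Q_k$, no candidate for $j(p)$ has a smaller first coordinate. Hence $\Phi(j(p)) = (p,d)$. This shows that $j \restrict (A \cap [b_n,F(b_n)]) \subseteq d^*$.
\end{proof}

\chapter{Maximal Subgroups}

In this chapter we deduce the results stated in the introduction. A \emph{moiety} is an infinite and coinfinite subset of $\N$. For $X \subseteq \N$ we write $\Sym(X)$ for the group of permutations of $\N$ that fix every point outside $X$. We will often use that a bijection between two coinfinite sets extends to a permutation of $\N$, in any model that contains the bijection.

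\section{Basics}

We need two classical facts.
\begin{itemize}
\item[(C1)] If $Y_1 \cup Y_2 = \N$ and $Y_1 \cap Y_2$ is infinite, then $\Sym(Y_1)$ and $\Sym(Y_2)$ generate $\Sym(\N)$ \cite{DNT}.
\item[(C2)] For infinite $X \subseteq \N$, a normal subgroup of $\Sym(X)$ that contains a permutation of infinite support is all of $\Sym(X)$ \cite{SU}.
\end{itemize}
The next two lemmas are known (see \cite{MN}); we include the short proofs.

\begin{lemma}\label{lem:zorn}
If $\Sym(\N)$ is finitely generated over a proper subgroup $G$, then $G$ is contained in a maximal subgroup.
\end{lemma}

\begin{proof}
Let $\Sym(\N) = \langle G,g_1,\dots,g_n \rangle$. An overgroup of $G$ is proper exactly when it omits some $g_i$. So the union of a chain of proper overgroups is proper, and Zorn's lemma applies.
\end{proof}

\begin{lemma}\label{lem:ideal}
A subgroup that stabilizes a nontrivial ideal is contained in a maximal subgroup.
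\end{lemma}

\begin{proof}
Let $K$ be the full stabilizer of the ideal, and $X$ a moiety in the ideal. The group $K$ is proper, since no member of it maps $X$ onto $\N \setminus X$. It contains $\Sym(X)$. Take moieties $Y_1,Y_2$ as in (C1) and permutations $g_1,g_2$ with $g_i[X] = Y_i$. Then $\langle K,g_1,g_2 \rangle = \Sym(\N)$, and Lemma \ref{lem:zorn} applies to $K$.
\end{proof}

From now on we work in $M_{\omega_2}$. Fix in $M_0$ a moiety $Z = \{z_n : n \in \N\}$, listed increasingly, and an injection $\pr : \N \times \N \to \N$ with coinfinite range.

\begin{definition}
A group $H \leq \Sym(\N)$ \emph{realizes} $u \in \BS$ if there is an $h \in H$ with $h(z_n) = \pr(n,u(n))$ for all $n$.
\end{definition}

\begin{lemma}\label{lem:realize}
If $H$ contains $\Sym(\N) \cap M_0$ and realizes every $u \in \BS$, then $H = \Sym(\N)$.
\end{lemma}

\begin{proof}
Let $\sigma \in M_0$ be a permutation with $\sigma(\pr(a,b)) = \pr(b,a)$ for all $a,b$. Given a permutation $u$, let $h_1,h_2 \in H$ witness that $u$ and $u^{-1}$ are realized. Then
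\[
h_2^{-1}\sigma h_1(z_n) = h_2^{-1}(\pr(u(n),n)) = z_{u(n)}.
\]
So every permutation of $Z$ is the restriction of a member of $H$. It follows that $H \cap \Sym(Z)$ is normal in $\Sym(Z)$. This subgroup contains a permutation of infinite support from $M_0$, so $\Sym(Z) \leq H$ by (C2). Conjugating by permutations from $M_0$ and using (C1), we get $H = \Sym(\N)$.
\end{proof}

\section{Groups That Stabilize No Ideal}

The following theorem is the main step.

\begin{theorem}\label{thm:aleph1}
If $G \leq \Sym(\N)$ stabilizes no nontrivial ideal, then there is a $\beta < \omega_2$ such that $G$ and $\Sym(\N) \cap M_\beta$ generate $\Sym(\N)$.
\end{theorem}

\begin{proof}
Write $H_\beta = \langle G, \Sym(\N) \cap M_\beta \rangle$, and assume that every $H_\beta$, $\beta < \omega_2$, is proper. By Lemma \ref{lem:realize} we can choose $u_\beta \in \BS$ that is not realized by $H_\beta$. By (F1) there is a $\lambda < \omega_2$ of cofinality $\omega_1$ such that $u_\beta \in M_\lambda$ for all $\beta < \lambda$. Let $m$ be the Miller real added at stage $\lambda$. We will find a $\beta < \lambda$ such that $H_\beta$ realizes $u_\beta$.

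\emph{The codes.} For $u \in \BS$ let $\mathcal{X}_u$ be the family of infinite sets $X$ for which there is a function $w : \N \to {}^{<\omega}\N$ in $M_0$ such that
\[
w(x) = u \restrict x \quad \text{for all but finitely many } x \in X.
\]
Given a partition of $\N$ into finite intervals, comeagerly many $w$ agree with $x \mapsto u \restrict x$ on infinitely many of the intervals. By (F3) one such $w$ is in $M_0$. So $\mathcal{X}_u$ is groupwise dense.

By (F5) there is a set $X$ that belongs to $\mathcal{X}_{u_\beta}$ for all $\beta < \lambda$. Passing to an infinite subset, we may assume that all members of $X$ have the same parity, and that for every $i$ at most $i+1$ of them are below $m(i+1)$. Let $P \in M_0$ be the parity class containing $X$.

\emph{The element of $G$.} The finite sets and the sets $g[X]$, $g \in G$, generate an ideal that is stabilized by $G$. By hypothesis this ideal contains $\N$, so finitely many of the sets $g[X]$ cover a cofinite set. By (F4) there are a $\pi \in G$ and a moiety in $M_0$ that $\pi$ maps into $X$. Let $\eta \in M_0$ be the increasing enumeration of this moiety, and put
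\[
j = \pi \circ \eta : \N \to X.
\]

Apply Theorem \ref{thm:guess} to $j$, with $M_\lambda$ as the ground model. This gives $A, \D \in M_\lambda$. Both are coded by reals, so by (F1) they lie in $M_\beta$ for some $\beta < \lambda$. Fix this $\beta$, write $u = u_\beta$, and let $w \in M_0$ witness that $X \in \mathcal{X}_u$.

\emph{The good points.} Choose in $M_\beta$ an injection $\tau : A \times \N \to A$ with $\tau(p,v) \geq p$ for all $p$ and $v$. Call $p \in A$ \emph{good} if some $d \in \D$ agrees with $j$ at $p$ and at all the points $\tau(p,u(k))$, $k \leq p$.

We claim that every infinite $B \subseteq A$ in $M_\beta$ contains a good point. For $n \in \N$ let $p$ be the least member of $B$ with $p \geq n$, and put
\[
F(n) = \max \{ \tau(p,u(k)) : k \leq p \}.
\]
Since $u \in M_\lambda$, also $F \in M_\lambda$. So there are $n$ and $d \in \D$ with $j \restrict (A \cap [n,F(n)]) \subseteq d$. The point $p$ that belongs to this $n$ is good, which proves the claim.

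Transfer (F4) to $A$ by the increasing enumeration of $A$, which is in $M_\beta$. We find that either the good points or the other points of $A$ include an infinite set from $M_\beta$. The claim rules out the second case. So there is a sequence $p_0 < p_1 < \cdots$ of good points in $M_\beta$. After dropping finitely many of them and renumbering, we have
\[
w(j(p_n)) = u \restrict j(p_n) \quad \text{for all } n.
\]
The members of $\D$ are patches, so $j(p_n) > p_n \geq n$. Therefore
\begin{equation}\label{eq:read}\tag{$\dagger$}
w(j(p_n))(n) = u(n) \quad \text{for all } n.
\end{equation}

\emph{Reading the codes.} In $M_\beta$, let $E$ be the set of all pairs $(x,x') \in P \times P$ such that, for some $d \in \D$ and $n,v \in \N$,
\[
x = d(p_n), \qquad v = w(x)(n), \qquad x' = d(\tau(p_n,v)),
\]
with all these terms defined. This definition does not mention $u$ or $j$.

The members of $\D$ are injective and have disjoint ranges. So $x$ determines $d$ and $n$, hence also $v$ and $x'$. Likewise $x'$ determines $d$ and $\tau(p_n,v)$, hence also $p_n$ and $x$. Thus $E$ is a bijection between two subsets of $P$, and it extends to a permutation $\bar E \in M_\beta$.

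Since $p_n$ is good and $n \leq p_n$, equation \eqref{eq:read} gives
\[
\bar E(j(p_n)) = j(\tau(p_n,u(n))) \quad \text{for all } n.
\]
That is, $\pi^{-1}\bar E\pi$ maps $\eta(p_n)$ to $\eta(\tau(p_n,u(n)))$.

Finally, the maps
\[
z_n \mapsto \eta(p_n) \qquad \text{and} \qquad \eta(\tau(p_n,v)) \mapsto \pr(n,v) \qquad (n,v \in \N)
\]
are bijections in $M_\beta$ between coinfinite sets. Extend them to permutations $\sigma_1, \sigma_2 \in M_\beta$. Then $\sigma_2\pi^{-1}\bar E\pi\sigma_1$ belongs to $H_\beta$ and maps $z_n$ to $\pr(n,u(n))$ for every $n$. So $H_\beta$ realizes $u_\beta$, contrary to the choice of $u_\beta$.
\end{proof}

\section{The Result}

It remains to reduce $\aleph_1$ many generators to finitely many.

\begin{proof}[Proof of Theorem \ref{thm:dichotomy}]
Let $\mu$ be the least cardinal such that $\Sym(\N)$ is generated by $G$ and a set $\{g_\alpha : \alpha < \mu\}$. By Theorem \ref{thm:aleph1} and (F1), $\mu \leq \aleph_1$. If $\mu$ were infinite, the groups $\langle G, \{g_\alpha : \alpha < \gamma\} \rangle$, $\gamma < \mu$, would form a chain of proper subgroups with union $\Sym(\N)$. But $c(\Sym(\N)) \geq \aleph_2$ by (F5) and Theorem \ref{thm:BL}. So $\mu$ is finite.
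\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}]
Let $G$ be a proper subgroup of $\Sym(\N)$ in the Miller model. If $G$ stabilizes a nontrivial ideal, use Lemma \ref{lem:ideal}. If it does not, use Theorem \ref{thm:dichotomy} and Lemma \ref{lem:zorn}. In both cases $G$ lies in a maximal subgroup. The corollary follows from this and Theorem \ref{thm:BST}.
\end{proof}

\chapter*{Abstract}

Baumgartner, Shelah, and Thomas showed that the continuum hypothesis gives a proper subgroup of $\Sym(\N)$ that lies in no maximal subgroup, and left open whether such a subgroup exists in $\ZFC$. We prove that there is none in the Miller model, so the statement is independent of $\ZFC$.

More precisely, in that model every subgroup either stabilizes a nontrivial ideal on $\N$, or generates $\Sym(\N)$ together with finitely many permutations. The main tool is a covering property of iterated Miller forcing, by which the values of any sufficiently sparse injection can be guessed from the ground model along very long intervals.

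\end{document}
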